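\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OS}{{\rm OS}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\FSG}{{\rm FAut}(T)}
\newcommand{\FRG}{{\rm RAut}(T)}
\newcommand{\pol}[1]{{\rm Pol}({#1})}
\newcommand{\wrd}[2]{\langle #1\rangle_{#2}}
\newcommand{\ret}[1]{\xrightarrow{\ #1\ }}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{On the conjugacy and order problems for automorphisms of\\ regular rooted trees with linear activity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
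We determine where the conjugacy and order problems become undecidable in Sidki's hierarchy of polynomial automata. Over
every alphabet with at least two letters, these problems are decidable in the group $\pol{n}$ if and only if $n\leq 0$.
We construct a contracting regular branch group $G$, generated by an automaton of linear activity, whose order problem
is undecidable and whose conjugacy problem is undecidable in every group between $G$ and the full automorphism group of
the tree. In particular, the conjugacy problem in the group of all finite-state automorphisms is undecidable. We also
prove that level transitivity of a finite-state automorphism is undecidable over every alphabet with at least three
letters.\\

\noindent \textbf{Mathematics Subject Classification 2020}: 20E08, 20F10\\

\noindent \textbf{Keywords}: automorphism of a rooted tree, conjugacy problem, order problem, polynomial automaton,
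contracting group, adding machine
\end{abstract}

\section{Introduction}

Finite automata give short descriptions of complicated groups, among them infinite torsion groups, groups of
intermediate growth and iterated monodromy groups (see \cite{gns,branch,nek}). It is a basic question how much of the
group can be recovered algorithmically from such a description.

Let $X=\{0,1,\ldots,d-1\}$ with $d\geq 2$, and let $T$ be the rooted tree whose vertices are the words in $X^{*}$. An
automorphism $g\in\Aut(T)$ has a \textit{state} $g|_v\in\Aut(T)$ at every vertex $v$, which describes its action below
$v$. The automorphisms with finitely many states are those given by invertible finite automata, and they form the group
$\FSG$. Sidki \cite{sidki:circ} sorted them by their \textit{activity}, the number of non-trivial states on the $l$-th
level as a function of $l$. The finite-state automorphisms of activity $O(l^n)$ form the group $\pol{n}$, and those whose
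activity is eventually zero form the group $\pol{-1}$ of \textit{finitary} automorphisms. Thus
\[
\pol{-1}<\pol{0}<\pol{1}<\ldots<\pol{\infty}=\cup_n\pol{n}<\FSG<\Aut(T).
\]
The elements of $\pol{0}$ are called \textit{bounded}, and those of $\pol{1}$ have \textit{linear activity}.

The word problem is decidable in all of $\FSG$. I.~Bondarenko, N.~Bondarenko, Sidki and Zapata \cite{bbsz} proved that
for bounded automorphisms one can also decide finiteness of the order and conjugacy in each of the groups $\pol{0}$,
$\FSG$ and $\Aut(T)$. Their main tool is the \textit{orbit-signalizer}
\[
\OS(g)=\left\{g^m|_v \mid v\in X^{*},\ m=|Orb_g(v)|\right\},
\]
which is finite when $g$ is bounded. Further decidability results for bounded automata were obtained in
\cite{hierarchy,bw} and, in a much wider setting, by Bartholdi \cite{barth}.

The known negative results concern automata of exponential activity. \v{S}uni\'c and Ventura \cite{sv} found automaton
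groups with undecidable conjugacy problem. These groups contain non-abelian free subgroups, so they are not subgroups of
$\pol{\infty}$ and are not contracting \cite{sidki:free,nek:free}. Bishop and Schesler \cite{bs} constructed a branch
group with decidable word problem and undecidable conjugacy problem, acting on a tree of unbounded degree. Gillibert
\cite{gillibert} and Bartholdi and Mitrofanov \cite{bm} proved that the order problem is undecidable for automaton
groups, in \cite{bm} even for contracting ones. Bartholdi and Mitrofanov asked what happens for automata of linear or
polynomial activity \cite[Section~4]{bm}.

We answer this question and its analogue for conjugacy. The results of \cite{bbsz} turn out to be the best possible in
Sidki's hierarchy.

\begin{theorem}\label{thm_dichotomy}
Let $d\geq 2$ and $n\geq -1$. Each of the following problems is decidable if and only if $n\leq 0$:
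\begin{enumerate}
\item whether an element of $\pol{n}$ has finite order;
\item whether two elements of $\pol{n}$ are conjugate in $\pol{n}$;
\item whether two elements of $\pol{n}$ are conjugate in $\FSG$;
\item whether two elements of $\pol{n}$ are conjugate in $\Aut(T)$.
\end{enumerate}
\end{theorem}

The positive half is due to \cite{bbsz}. The negative half already holds inside one finitely generated group with
strong structural properties.

\begin{theorem}\label{thm_group}
For every $d\geq 2$ there is a contracting regular branch group $G<\pol{1}$, generated by the states of a finite
automaton, with the following properties.
\begin{enumerate}
\item It is undecidable whether an element of $G$ has finite order.
\item No algorithm accepts all pairs of elements of $G$ that are conjugate in $G$ and rejects all pairs that are not
conjugate in $\Aut(T)$.
\end{enumerate}
\end{theorem}

Hence conjugacy of elements of $G$ is undecidable in every group between $G$ and $\Aut(T)$. This includes $G$ itself,
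$\pol{\infty}$, $\FSG$, and the group $\FRG$ of functionally recursive automorphisms. The conjugacy problem in $\FSG$ was
left open in \cite{bbsz}, and we know of no earlier contracting group with undecidable conjugacy problem.
Undecidability that persists in all overgroups was found by Salo \cite{salo} for reversible cellular automata.

One can even fix one of the two elements. An automorphism is conjugate in $\Aut(T)$ to the \textit{adding machine} $a$
if and only if it is transitive on every level \cite{gawron}. Steinberg \cite{steinberg} showed that this is decidable
for finite-state elements of iterated wreath products of cyclic groups, and so for all of $\FSG$ when $d=2$. The general
case is listed as open in \cite{bw}. We show that $d=2$ is the only exception.

\begin{theorem}\label{thm_adding}
The group $G$ of Theorem~\ref{thm_group} can be chosen so that the following also hold.
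\begin{enumerate}
\item If $d\geq 3$, it is undecidable whether an element of $G$ is level-transitive.
\item For every $d\geq 2$, no algorithm decides, given a level-transitive element of $G$, whether it is conjugate to the
adding machine in $\FSG$. The same is true for the question whether its orbit-signalizer is finite.
\end{enumerate}
\end{theorem}

The last statement settles the problem of recognizing finite orbit-signalizers, raised in \cite[Section~4]{bbsz}.

We take from \cite{bm} the idea of storing the counters of a machine as exponents in a group word, so that the machine
runs along the orbit-signalizer, and of testing a counter by halving it. The construction in \cite{bm} doubles a counter
in one step and has a state of the automaton for every state of the machine. Linear activity does not allow this. Our
registers can only be split and merged, and gain a bounded amount at each step. Section~\ref{sec_machines} shows that
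such machines are still universal. The state of the machine is stored in a finitary automorphism, which determines the
\textit{order} in which an orbit passes through the entries of a fixed table. This is done in
Section~\ref{sec_simulation}. In Section~\ref{sec_group} we construct $G$ and prove the theorems. The last section
illustrates the two main devices and mentions a question that remains open.

\section{Preliminaries}

Actions are on the right, $e$ is the trivial automorphism, and states are defined by $(vw)^g=v^gw^{g|_v}$. Thus
$(gh)|_v=g|_v\,h|_{v^g}$. We write $g=(g|_0,\ldots,g|_{d-1})\pi$, where $\pi\in\Sym(X)$, and we let $\Sym(X)$ act on the
first letter of a word. The automorphisms whose states on the $l$-th level are all trivial form the finite group $F_l$.
The union of these groups is $\pol{-1}$.

For $v\in X^{*}$ and $g\in\Aut(T)$ let $v*g$ be the automorphism that sends $vw$ to $vw^g$ and fixes all words not
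beginning with $v$. Then $u*(v*g)=uv*g$, and $u*g$ commutes with $v*h$ if neither of $u,v$ is a prefix of the other.

For $0\leq j<d^l$ let $\wrd{j}{l}\in X^l$ be the base $d$ expansion of $j$, with the least significant digit first. Let
$\sigma_l\in F_l$ add $1$ modulo $d^l$ to the first $l$ letters, and put $\sigma=\sigma_1$. We have
\begin{equation}\label{eqn_shift}
\sigma_l^{-i}\,(\wrd{j}{l}*g)\,\sigma_l^{i}=\wrd{j+i}{l}*g,
\end{equation}
with $j+i$ taken modulo $d^l$. The adding machine is $a=(e,\ldots,e,a)\sigma$, and $\OS(a)=\{a\}$.

A group $G<\Aut(T)$ is \textit{self-similar} if it contains the states of its elements. Such a group is
\textit{contracting} if there is a finite set that contains, for each $g\in G$, the states $g|_v$ for all but finitely
many $v$. It is \textit{regular branch} if it is transitive on all levels and has a subgroup $K$ of finite index with
$x*K\leq K$ for all $x\in X$. An automorphism is \textit{contracting} if its states generate a contracting group. Every
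element of a contracting group is contracting.

\vspace{0.2cm}\textbf{Known results.} We use the following facts.
\begin{enumerate}
\item[(A)] For bounded automorphisms, finiteness of the order is decidable, and so is conjugacy in each of $\pol{-1}$,
$\pol{0}$, $\FSG$, $\Aut(T)$ \cite[Section~4]{bbsz}.
\item[(B)] Two contracting automorphisms with finite orbit-signalizers that are conjugate in $\Aut(T)$ are conjugate in
$\FSG$. Conjugation by an element of $\FSG$ preserves finiteness of the orbit-signalizer \cite[Section~3]{bbsz}.
\item[(C)] Let $S$ be a finite subset of a contracting group. Then there are only finitely many elements of the form
$(h_l\cdots(h_3\cdot(h_2\cdot h_1|_{x_1})|_{x_2})|_{x_3}\cdots)|_{x_l}$ with $l\geq1$, $h_i\in S$ and $x_i\in X$
(\cite[Proposition~2.11.5]{nek}, in the form given in \cite[Section~3]{bbsz}).
\end{enumerate}

\textbf{Returns.} We write $g\ret{l}g'$, and call $g'$ the \textit{return} of $g$ on the level $l$, if $g$ is
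transitive on $X^l$ and $g^{d^l}|_{0^l}=g'$. In this case $g'\in\OS(g)$, and $g'$ is the product of the states of $g$ on
the level $l$, taken in the order in which the orbit of $0^l$ visits them. In particular,
\[
\Bigl(\,\prod_{j=0}^{d^l-1}\wrd{j}{l}*g_j\Bigr)\sigma_l\ \ret{l}\ g_0g_1\cdots g_{d^l-1}.
\]

\begin{lemma}\label{lemma_return}
Let $g\ret{l}g'$.
\begin{enumerate}
\item If $v$ is the image of $0^l$ under $g^j$, then $g^{d^l}|_v=w^{-1}g'w$ with $w=g^j|_{0^l}$. Hence $g$ has finite order
if and only if $g'$ does.
\item The automorphism $g$ is transitive on $X^{l+l'}$ if and only if $g'$ is transitive on $X^{l'}$. If
$g'\ret{l'}g''$, then $g\ret{l+l'}g''$.
\item If $g$ is finitary and $g'=e$, then $g=b^{-1}\sigma_lb$ for some finitary $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement take the states at $0^l$ in $g^jg^{d^l}=g^{d^l}g^j$. The second holds because the orbit of
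$0^lw$ comes back to $0^lX^{*}$ exactly every $d^l$ steps, and $w$ is then moved by $g'$. For the third, put
$(\wrd{j}{l}w)^b=(0^lw)^{g^j}$ for $0\leq j<d^l$. This defines an automorphism of $T$, since $g$ is a cycle of length $d^i$
on $X^i$ for every $i\leq l$. Its states $g^j|_{0^l}$ on the level $l$ are finitary. Since $g^{d^l}$ fixes every word
$0^lw$, we get $\sigma_lb=bg$.
\end{proof}

\section{Machines that split and merge their registers}\label{sec_machines}

A \textit{splitting machine} has registers $1,\ldots,k$ and states $1,\ldots,N$, one of which is \textit{final}. Every
non-final state $s$ has two successors $s',s''$ and a \textit{routing map}
\[
\varphi_s:\{1,\ldots,k+2\}\times X\to\{1,\ldots,k\}.
\]
A \textit{configuration} is a pair $(s,\bn)$, where $s$ is a state and $\bn=(n_1,\ldots,n_k)\in\mathbb{Z}^k$ has zero sum.
We always extend $\bn$ by two constants,
\[
n_{k+1}=1,\qquad n_{k+2}=-1.
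\]
The configuration is \textit{admissible} if $s$ is not final and $d\mid n_y$ for every $y$ such that the map
$\varphi_s(y,\cdot)$ is not constant. It then has the \textit{successor} $(s^+,\bn^+)$ given by
\begin{equation}\label{eqn_step}
n^+_z=\sum_{(y,x):\ \varphi_s(y,x)=z}\frac{n_y}{d},\qquad
s^+=\begin{cases}s'&\mbox{if } d\mid n_1,\\ s''&\mbox{otherwise.}\end{cases}
\end{equation}
So each register is either moved as a whole or cut into $d$ equal parts, which are moved separately. The vector $\bn^+$ is
again integral with zero sum. A \textit{run} is a maximal sequence of successive configurations.

\begin{proposition}\label{prop_machine}
There exist a splitting machine, a non-final state $s_0$ and a vector $\delta\in 2d\,\mathbb{Z}^k$ with zero sum that have
the following property. For any two disjoint recursively enumerable sets $I_0,I_1\subset\mathbb{N}$ there is a computable
sequence of vectors $\bn(m)$ such that the runs from $(s_0,\bn(m))$ and from $(s_0,\bn(m)+\delta)$ behave as follows.
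\begin{enumerate}
\item If $m\in I_0$, both runs reach the final state. They pass through the same states, and at every moment their vectors
differ by $\delta$.
\item If $m\in I_1$, the first run is infinite and eventually periodic, and the second reaches the final state.
\item If $m\notin I_0\cup I_1$, the first run contains infinitely many different configurations.
\end{enumerate}
\end{proposition}

\begin{proof}
A counter machine has finitely many counters with values in $\mathbb{N}$. It can increase a counter by one, test it for
zero, and decrease it by one if it is positive. Such machines compute all partial recursive functions \cite{minsky}.
Starting from a universal function, we get one counter machine $\mathcal{M}$ with two halting instructions, numbered $0$ and
$1$, with the following property. For any $I_0,I_1$ as above there is a computable function $f$ such that $\mathcal{M}$,
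started with counters $(f(m),0,\ldots,0)$, stops at the instruction $i$ if $m\in I_i$, and runs forever if
$m\notin I_0\cup I_1$.

Our machine has a register $A_i$ for each counter of $\mathcal{M}$, with $A_1$ as register $1$, and five more registers
$B,A',B',U,Z$. It has the operations listed below. Unless we say otherwise, each register is routed to itself, both
constants are routed to register $1$, where they cancel, and $s'=s''$.
\begin{itemize}
\item \textit{Increase $B$.} Route the constant $1$ to $B$ and the constant $-1$ to $Z$.
\item \textit{Swap} two registers, or \textit{pour} one register into another.
\item \textit{Test} whether $d$ divides a register $Y$. Swap $Y$ with register $1$, and branch in the next step while
swapping back.
\item \textit{Divide $Y$, with store $Y'$.} Route $(Y,0)$ to $Y$, and $(Y,x)$ to $Y'$ for $x\neq0$. This divides $Y$ by $d$
and preserves $Y+Y'$.
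\end{itemize}
We divide only after a test has shown divisibility, so all non-final configurations that occur are admissible.

For a positive integer $n$ let $\val(n)$ be the largest $j$ with $d^j\mid n$. Between two instructions of $\mathcal{M}$ the
registers $A_i$ and $B$ are positive, $A'=B'=0$, and the $i$-th counter equals $\val(A_i)$. The zero test for this counter
is the test $d\nmid A_i$.

The machine can find out whether $\val(B)=\val(A_i)+1$ without changing its registers. As long as both $A_i$ and $B$ are
divisible by $d$, it divides both, with stores $A'$ and $B'$. The equality held at the start if and only if now
$\val(B)=1$. This is checked by a test, a division and another test. The machine then pours $A'$ into $A_i$ and $B'$ into
$B$, which restores all values. In the same way it can find out whether $\val(B)=\val(A_i)-1$.

To change the $i$-th counter by $\pm1$, the machine increases $B$ repeatedly until $\val(B)=\val(A_i)\pm1$, and then swaps
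$A_i$ and $B$. The loop ends, because every non-negative value of $\val$ is taken by arbitrarily large integers. In
addition, the simulation of every instruction of $\mathcal{M}$ begins with one increase of $B$.

If $\mathcal{M}$ stops at the instruction $0$, our machine enters its final state. If $\mathcal{M}$ stops at the instruction
$1$, our machine divides $U$, with store $A'$, as long as $d\mid U$, and then enters its final state.

The vector $\bn(m)$ has $A_1=d^{f(m)}$, all other $A_i$ and $B$ equal to $1$, $A'=B'=U=0$, and the value of $Z$ that makes
the sum zero. The vector $\delta$ has $U=2d$, $Z=-2d$, and zeros elsewhere. During the simulation of $\mathcal{M}$ the
registers $U$ and $Z$ are routed to themselves and are never tested. This gives the first statement. The last loop repeats
forever without changing the vector if $U=0$, and it ends if $U=2d$. This gives the second statement. If $\mathcal{M}$ does
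not stop, then $Z$ tends to $-\infty$, which gives the third.
\end{proof}

\section{Simulation by automorphisms of linear activity}\label{sec_simulation}

Fix the machine of Proposition~\ref{prop_machine}. Choose $p$ and $r$ with
\[
d^p\geq k+3,\qquad d^{r-2}\geq 3N+2,\qquad\mbox{and put}\quad L=p+r+3.
\]
One step of the machine will take $L$ levels of the tree.

\vspace{0.2cm}\textbf{Registers.} Define a bounded automorphism $c$ by the recursion
\[
c=(e,\ldots,e,\,0^{L-1}*c)\,\sigma .
\]
For $n\in\mathbb{Z}$ the power $c^n$ acts on $X$ as $\sigma^n$, and
\begin{equation}\label{eqn_power}
c^n|_x=0^{L-1}*c^{\lfloor (n+x)/d\rfloor}\qquad(x\in X).
\end{equation}
The $d$ exponents in (\ref{eqn_power}) add up to $n$, and they all equal $n/d$ if $d\mid n$. In particular, $c$ has
infinite order. The registers and the two constants are represented by
\[
W(\bn)=\prod_{y=1}^{k}\wrd{y}{p}*c^{n_y},\qquad E=(\wrd{k+1}{p}*c)\,(\wrd{k+2}{p}*c^{-1}).
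\]
By (\ref{eqn_shift}) we have $E\sigma_p^{-1}=\kappa\sigma_p^{-1}\kappa^{-1}$ with $\kappa=\wrd{k+1}{p}*c$. Hence
$E\sigma_p^{-1}$ has finite order.

\vspace{0.2cm}\textbf{States.} For every state $s$ define two elements of $F_r$,
\[
h_s=1\wrd{3s}{r-2}*\sigma,\qquad \pi_s=h_s^{-1}\sigma_rh_s.
\]
The element $\pi_s$ is transitive on $X^r$ and serves as the name of the state $s$.

We also attach to $s$ a finitary automorphism $Q_s$ that carries its instruction. For the final state put $Q_s=\sigma_p$.
For a non-final state put $h=h_{s''}^{-1}h_{s'}$, so that $h\pi_{s'}h^{-1}=\pi_{s''}$. Define $\mu$, $\nu$ and
$f_1,\ldots,f_{k+2}$ to act trivially on $X$, with the states
\[
\mu|_0=1*\pi_{s'},\qquad \nu|_0=1*h,\qquad \nu|_{d-1}=(1*h^{-1})\,\sigma,\qquad
f_y|_x=0^{r+2}*\sigma_p^{\varphi_s(y,x)}\quad(x\in X).
\]
The remaining first-level states of $\mu$ and $\nu$ are trivial. Now put
\[
q_0=f_1^{-1},\qquad q_1=f_1\mu f_2^{-1},\qquad q_y=f_yf_{y+1}^{-1}\ \ (2\leq y\leq k+1),\qquad q_{k+2}=f_{k+2}\,\nu\sigma,
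\]
\[
Q_s=\Bigl(\,\prod_{y=0}^{k+2}\wrd{y}{p}*q_y\Bigr)\sigma_p.
\]

\textbf{The table.} The rest of the construction has two versions, indexed by $\eps\in\{0,1\}$. The version $\eps=0$ is
used for Theorem~\ref{thm_group}, and $\eps=1$ for Theorem~\ref{thm_adding}. Let $\gamma\in\Sym(X)$ be the cycle
$(0\ 2\ 1)$ if $d\geq3$, and let $\gamma=e$ if $d=2$. Put
\[
P_{0,s}=(0*Q_s)(1*Q_s^{-1}),\qquad
P_{1,s}=\begin{cases}(0*Q_s)\,\sigma&\mbox{if $s$ is not final},\\ \sigma_L\gamma&\mbox{if $s$ is final}.\end{cases}
\]

\begin{lemma}\label{lemma_commutator}
For all $\eps$ and $s$ there are finitary automorphisms $\alpha,\beta$ with
$P_{\eps,s}=\sigma_L^{\eps}\,\alpha\beta^{-1}\alpha^{-1}\beta$.
\end{lemma}

\begin{proof}
For $\eps=0$ take $\alpha=0*Q_s$ and $\beta=\sigma$. For $\eps=1$ and the final state take $\alpha=(1\ 2)$ and
$\beta=(0\ 1)$ if $d\geq3$, and $\alpha=\beta=e$ if $d=2$. For $\eps=1$ and a non-final state we have
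$q_0q_1\cdots q_{k+2}=\mu\nu\sigma$, and therefore
\[
P_{1,s}\ret{1}Q_s\ret{p}\mu\nu\sigma\ret{1}(1*\pi_{s'})\,\sigma\ret{1}\pi_{s'}\ret{r}e .
\]
The levels add up to $L$. By Lemma~\ref{lemma_return} we get $P_{1,s}=\beta^{-1}\sigma_L\beta$ for some finitary $\beta$, and
we take $\alpha=\sigma_L^{-1}$.
\end{proof}

Fix $\eps$, and let $\alpha_s,\beta_s$ be given by the lemma. The \textit{entries} of the table are
\[
\theta_0=0*(E\sigma_p^{-1}),\qquad\theta_1=(0*\sigma_p)\,\sigma_L^{\eps},
\]
\[
\theta_{3s-1}=\alpha_s,\qquad\theta_{3s}=\beta_s,\qquad\theta_{3s+1}=(\alpha_s\beta_s)^{-1}\qquad(1\leq s\leq N).
\]
Define $\Theta_\eps$, and then $t_\eps$ recursively, by
\[
\Theta_\eps=\prod_{j=0}^{3N+1}\wrd{j}{r-2}0*\theta_j,\qquad t_\eps=(1*\Theta_\eps)\,(0^L*t_\eps).
\]
The entry $\theta_0$ is bounded and has finite order, and all other entries are finitary. So $\Theta_\eps$ is bounded and
has finite order. The automorphism $t_\eps$ acts as $\Theta_\eps$ below each vertex $0^{jL}1$, $j\geq0$, and trivially
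elsewhere. Hence $t_\eps$ has finite order and belongs to $\pol{1}$.

\vspace{0.2cm}\textbf{One step of the machine.} We encode the configuration $(s,\bn)$ by the automorphism
\[
g_\eps(s,\bn)=(0^{p+2}*t_\eps)\,W(\bn)\,E\,Q_s\ \in\ \pol{1}.
\]

\begin{proposition}\label{prop_step}
If $s$ is final, then $g_\eps(s,\bn)\ret{p}00*t_\eps$. If $(s,\bn)$ is admissible, then
\begin{equation}\label{eqn_main}
g_\eps(s,\bn)\ \ret{L-1}\ \Bigl(0*\bigl((0^{p+2}*t_\eps)\,W(\bn^+)\,E\bigr)\Bigr)\,P_{\eps,s^+}.
\end{equation}
\end{proposition}

\begin{proof}
We write $t$ and $\Theta$ without the index. If $s$ is final, the return on the level $p$ is
$(00*t)\,c^{n_1}\cdots c^{n_{k+2}}=00*t$. Let $(s,\bn)$ be admissible. We compute four successive returns.

\textbf{Step 1} ($p$ levels). The return of $g_\eps(s,\bn)$ on the level $p$ is
\[
u_1=(00*t)\,q_0\,c^{n_1}q_1\cdots c^{n_{k+2}}q_{k+2}=(00*t)\,C_1\,\mu\,C_2\cdots C_{k+2}\,\nu\sigma,\qquad
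C_y=f_y^{-1}c^{n_y}f_y.
\]

\textbf{Step 2} (one level). The automorphism $C_y$ acts on $X$ as $\sigma^{n_y}$. By admissibility $f_y|_{x+n_y}=f_y|_x$,
where letters are added modulo $d$. Since $L-1=(r+2)+p$, equations (\ref{eqn_shift}) and (\ref{eqn_power}) give
\[
C_y|_x=0^{r+2}\wrd{\varphi_s(y,x)}{p}*c^{\lfloor(n_y+x)/d\rfloor}.
\]
These states commute with each other. For every $y$, either $\varphi_s(y,\cdot)$ is constant or all $d$ exponents equal
$n_y/d$. So by (\ref{eqn_step}) the product of all the $C_y|_x$ is $0^{r+2}*W(\bn^+)$.

Since $n_1+\ldots+n_{k+2}=0$, the automorphism $u_1$ acts on $X$ as $\sigma$. Its return on the first level is
$u_1|_0\,u_1|_1\cdots u_1|_{d-1}$, where
\[
u_1|_x=(00*t)|_x\cdot C_1|_x\cdot\mu|_{x+n_1}\cdot C_2|_{x+n_1}\cdots C_{k+2}|_{x+n_1+\ldots+n_{k+1}}\cdot\nu|_x .
\]
The return begins with the factor $0*t$ and ends with the factor $\sigma$ from $\nu|_{d-1}$. Between them, each $C_y|_x$
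occurs once, and the only other non-trivial factors are $1*\pi_{s'}$, $1*h$ and $1*h^{-1}$. These three commute with all the
$C_y|_x$. The factor $1*\pi_{s'}$ occurs in $u_1|_x$ for $x\equiv-n_1 \pmod d$. If $d\mid n_1$, it precedes $1*h$, and the
three factors give $1*\pi_{s'}hh^{-1}=1*\pi_{s'}$. Otherwise it lies between $1*h$ and $1*h^{-1}$, and they give
$1*h\pi_{s'}h^{-1}=1*\pi_{s''}$. In both cases
\[
u_1\ret{1}u_2=(0*t)\,(0^{r+2}*W(\bn^+))\,(1*\pi_{s^+})\,\sigma .
\]

\textbf{Step 3} (one level). Put $V=(0^{p+2}*t)\,W(\bn^+)$. Using the recursion for $t$ and $L=(r+1)+(p+2)$, we get
\[
u_2\ret{1}u_3=t\,(0^{r+1}*W(\bn^+))\,\pi_{s^+}=(0^{r+1}*V)\,(1*\Theta)\,\pi_{s^+}.
\]

\textbf{Step 4} ($r$ levels). The automorphism $u_3$ acts on $X^r$ as $\pi_{s^+}$. Its state at $0^r$ is $0*V$, its state at
$1\wrd{j}{r-2}0=\wrd{1+dj}{r}$ is $\theta_j$ for $0\leq j\leq 3N+1$, and its other states on this level are trivial. As
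$h_{s^+}$ fixes $0^r$, the orbit of $0^r$ is at time $i$ at the image of $\wrd{i}{r}$ under $h_{s^+}$. For $j\neq3s^+$ it
therefore meets $\theta_j$ at time $1+dj<d^{r-1}$. The vertex of $\theta_{3s^+}$ is the image of a word with last letter
$d-1$, so it is met at a time at least $d^{r-1}$.

Thus the entries are met in their natural order, except that $\beta_{s^+}$ comes last. The three entries of every state
$s\neq s^+$ cancel. By Lemma~\ref{lemma_commutator} the return of $u_3$ on the level $r$ is
\[
(0*V)\,\theta_0\theta_1\,\alpha_{s^+}(\alpha_{s^+}\beta_{s^+})^{-1}\beta_{s^+}
=(0*VE)\,\sigma_L^{\eps}\,\alpha_{s^+}\beta_{s^+}^{-1}\alpha_{s^+}^{-1}\beta_{s^+}=(0*VE)\,P_{\eps,s^+}.
\]
The four steps take $p+1+1+r=L-1$ levels.
\end{proof}

\begin{corollary}\label{cor_step}
Let $(s,\bn)$ be admissible.
\begin{enumerate}
\item $g_0(s,\bn)\ret{L-1}\bigl(g_0(s^+,\bn^+),\,Q_{s^+}^{-1},\,e,\ldots,e\bigr)$.
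\item If $s^+$ is not final, then $g_1(s,\bn)\ret{L}g_1(s^+,\bn^+)$.
\item If $s^+$ is final and $d\geq3$, then $g_1(s,\bn)$ is not transitive on $X^L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Substitute $P_{\eps,s^+}$ in (\ref{eqn_main}). In the last case the return acts on $X$ as $\sigma\gamma$, which fixes $0$.
\end{proof}

\begin{corollary}\label{cor_order}
If the run from $(s,\bn)$ reaches the final state, then $g_0(s,\bn)$ has finite order. If the run is infinite, then
$g_0(s,\bn)$ has infinite order.
\end{corollary}

\begin{proof}
For the final state the return $00*t_0$ has finite order. Finitary automorphisms have finite order. So the first claim
follows by induction on the length of the run from Corollary~\ref{cor_step} and Lemma~\ref{lemma_return}. If the run is
infinite, the orbit of $0^{jL}$ has length $d^{j(L-1)}$ for every $j$.
\end{proof}

\section{Conjugation in a contracting group of linear activity}\label{sec_group}

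We now place the automorphisms $g_\eps(s,\bn)$ in a finitely generated contracting group that contains enough conjugators.

\subsection{Construction of the group}

For $0\leq i<L$ and $\eps\in\{0,1\}$ put $c_i=0^i*c$ and $t_{\eps,i}=0^i*t_\eps$. The automorphism $1*\Theta_\eps$ is the
product of $10^r*E$ and a finitary automorphism. Choose $D>L$ so that $F_D$ contains this finitary factor for both values
of $\eps$, and contains every $Q_s$. Let
\[
H=\langle F_D,\,c_0,\ldots,c_{L-1}\rangle .
\]
This group is self-similar and consists of bounded automorphisms. It contains $v*c$ whenever $|v|\leq L$, by
(\ref{eqn_shift}) applied to the elements $c_i$ and $c\sigma^{-1}$. Hence it contains $W(\bn)$, $E$, $1*\Theta_\eps$ and
$\Theta_\eps$.

Choose distinct words $w_1,\ldots,w_{d-1}$ of length $D-1$ that begin with $01$. For $1\leq j\leq d-1$ let $\tau_j$ be the
transposition $(0\ j)$, and define bounded automorphisms
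\[
\eta_j=w_j*\tau_j,\qquad\zeta_j=(0*\eta_j)(1*\zeta_j).
\]
The automorphism $\eta_j$ acts only below $w_j$, and $\zeta_j$ acts only below the vertices $1^l0w_j$, $l\geq0$. None of these
vertices is a prefix of another. So the $\eta_j$ and $\zeta_j$ are pairwise commuting involutions. Also, $F_D$ is generated
by $F_{D-1}$ and the $\eta_j$. We define
\[
G=\langle\,H,\ t_{\eps,i},\ \zeta_j \mid \eps\in\{0,1\},\ 0\leq i<L,\ 1\leq j\leq d-1\,\rangle .
\]
The generators lie in $\pol{1}$, and their states lie in $G$. Hence $G$ is self-similar and is generated by the states of a
finite automaton of linear activity. It contains every $g_\eps(s,\bn)$, and a word for this element in the generators can be
computed from $(s,\bn)$.

The next proof adapts the argument given for bounded automata in \cite{bondnek}.

\begin{proposition}\label{prop_contracting}
The group $G$ is contracting.
\end{proposition}

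\begin{proof}
The automorphisms $\Theta_0$ and $\Theta_1$ act trivially on $X^{r-1}$. They have the same state $\theta_0$ at $0^{r-1}$,
which has finite order, and their other states on this level are finitary. So $\langle\Theta_0,\Theta_1\rangle$ is finite.
The group $\Gamma$ generated by all $t_{\eps,i}$ embeds in the direct product of $L$ copies of this group, by taking the
states at $0^i1$ for $0\leq i<L$. Hence $\Gamma$ is finite. Let $\mathcal{N}$ be the set of all states of all elements of
the finite set
\[
\mathcal{N}_0=\langle\zeta_1,\ldots,\zeta_{d-1}\rangle\ \cup\ \{e,c_0,\ldots,c_{L-1}\}\cdot\Gamma\cdot
\{e,c_0^{-1},\ldots,c_{L-1}^{-1}\}.
\]
The set $\mathcal{N}$ is finite and closed under taking states. By K\"onig's lemma it suffices to show that for every
$g\in G$ and every infinite word $\xi$ there is a prefix $v$ of $\xi$ with $g|_v\in\mathcal{N}_0$.

Put $\xi_i=0^i((d-1)0^{L-1})^{\infty}$. The infinite words $\xi_0,\ldots,\xi_{L-1},0^\infty,1^\infty$ are distinct. We assign
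to each non-finitary generator, and to its inverse, a \textit{singular word}. It is shown here together with its image:
\[
c_i:\ \xi_i\mapsto0^\infty,\qquad c_i^{-1}:\ 0^\infty\mapsto\xi_i,\qquad
t_{\eps,i}^{\pm1}:\ 0^\infty\mapsto0^\infty,\qquad\zeta_j:\ 1^\infty\mapsto1^\infty .
\]
The state of such a generator at a prefix of its singular word is a generator of the same kind, whose singular word is the
remaining tail. Its state at a long enough prefix of any other infinite word is trivial, except in the case of
$t_{\eps,i}^{\pm1}$, where it lies in $H$.

Write $g=y_1\cdots y_m$ in the generators and their inverses. Call the factor $y_l$ \textit{singular} if its singular word
is the image of $\xi$ under $y_1\cdots y_{l-1}$. Finitary factors are never singular. Pass to the state of $g$ at a long
prefix of $\xi$, and replace $\xi$ by the remaining tail. Singular factors stay singular. The other factors disappear or
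become products of generators of $H$ and their inverses. After doing this a second time, only singular factors remain.

If one of them is some $\zeta_j$, then all of them are of this kind. Otherwise, a factor $c_i^{-1}$ can only be followed by
$c_i$, and a factor $c_i$ can only be preceded by $c_i^{-1}$. After cancelling these pairs, we are left with an element of
$\Gamma$, possibly preceded by some $c_i$ and followed by some $c_j^{-1}$. In both cases the product lies in
$\mathcal{N}_0$.
\end{proof}

Let $K$ be the subgroup of $G$ generated by all squares. It is normal and has finite index. The following proof uses the
standard commutator argument for branch groups (see \cite{branch,segal}).

\begin{proposition}\label{prop_branch}
We have $v*K\leq K$ for all $v\in X^{*}$, and $G$ is a regular branch group.
\end{proposition}

\begin{proof}
The group $G$ is generated by
\[
S_1=F_{D-1}\cup\{c_i\}\cup\{t_{\eps,i}\}\qquad\mbox{and}\qquad S_2=\{\eta_j\}\cup\{\zeta_j\}.
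\]
If $y\in S_1$, then $0*y\in G$. Indeed, the only cases to check are $0*c_{L-1}=0^L*c\in H$ and
$0*t_{\eps,L-1}=(1*\Theta_\eps)^{-1}t_\eps$. Moreover, $\eta_j$ and $\zeta_j$ are the states at $0$ of $\zeta_j$ and
$\tau_1\zeta_j\tau_1$ respectively. Hence for every $g\in G$ there is $\hat g\in G$ that acts trivially on $X$ and has
$\hat g|_0=g$. Since $\sigma\in G$, it follows that $G$ is transitive on all levels.

The group $K$ is the normal closure in $G$ of the squares $y^2$ and the commutators $[y,y']$ of the generators. The
elements of $S_2$ are commuting involutions, so we only need those with $y\in S_1$. For these we have
\[
0*y^2=(0*y)^2\in K,\qquad 0*[y,y']=[\,0*y,\,\widehat{y'}\,]\in K.
\]
Finally, $0*(g^{-1}zg)=\hat g^{-1}(0*z)\hat g$ for all $g,z\in G$. Thus $0*K\leq K$. Conjugating by powers of $\sigma$ and
iterating, we get $v*K\leq K$ for all $v$.
\end{proof}

\subsection{The order and conjugacy problems}

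Let $K_l$ consist of the elements of $G$ that act trivially on $X^l$ and have all their states on this level in $K$. It is a
normal subgroup of $G$. By Proposition~\ref{prop_branch} we have $K=K_0\geq K_1\geq K_2\geq\ldots$. We need a version of the
conjugation lemma of \cite[Section~3]{bbsz} in which the conjugator stays in $K$.

\begin{lemma}\label{lemma_lifting}
Let $u,u'\in G$ and $u^{-1}u'\in K_l$. Suppose that every orbit of $u$ on $X^l$ contains a vertex $v$ such that $u^m|_v$ and
$(u')^m|_v$ are conjugate by an element of $K$, where $m$ is the length of the orbit. Then $u$ and $u'$ are conjugate by an
element of $K$.
\end{lemma}

\begin{proof}
For each chosen vertex $v$ take $b_v\in K$ with $u^m|_v\,b_v=b_v\,(u')^m|_v$, and let $v_i$ be the image of $v$ under $u^i$.
Define $b$ to act trivially on $X^l$, with
\[
b|_{v_i}=(u^i|_v)^{-1}\,b_v\,(u')^i|_v\qquad(0\leq i<m).
\]
By the choice of $b_v$ this formula also holds for $i=m$. Hence $u|_{v_i}\,b|_{v_{i+1}}=b|_{v_i}\,u'|_{v_i}$ for
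$0\leq i<m$, which means that $ub=bu'$. Since $u^{-i}(u')^i\in K_l$, all the states $b|_{v_i}$ lie in $K$. Then $b\in K$ by
Proposition~\ref{prop_branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_group}]
The group $G$ is contracting and regular branch by Propositions~\ref{prop_contracting} and~\ref{prop_branch}. Apply
Proposition~\ref{prop_machine} to a pair $I_0,I_1$ of recursively inseparable sets, and consider the elements
\[
g_0(s_0,\bn(m))\qquad\mbox{and}\qquad g_0(s_0,\bn(m)+\delta).
\]
By Corollary~\ref{cor_order}, the first has finite order if and only if $m\in I_0$. As $I_0$ is not recursive, this proves
the first statement.

If $m\in I_1$, then the first element has infinite order and the second has finite order. So they are not conjugate in
$\Aut(T)$. It remains to show that they are conjugate in $G$ when $m\in I_0$, for then an algorithm as in the second
statement would separate $I_0$ from $I_1$.

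Let $m\in I_0$, and let $(s_j,\bn_j)$, $0\leq j\leq J$, be the run from $(s_0,\bn(m))$. The other run is
$(s_j,\bn_j+\delta)$. Put $u_j=g_0(s_j,\bn_j)$ and $u_j'=g_0(s_j,\bn_j+\delta)$. By (\ref{eqn_power}) we have
$c^{2d}=\prod_{x\in X}x0^{L-1}*c^2$. Since $\delta\in2d\,\mathbb{Z}^k$, this gives $W(\delta)\in K_{p+L}$. Therefore
\[
u_j^{-1}u_j'=(EQ_{s_j})^{-1}\,W(\delta)\,(EQ_{s_j})\ \in\ K_{p+L}\ \leq\ K_L\ \leq\ K_p .
\]

We show by descending induction on $j$ that $u_j$ and $u_j'$ are conjugate by an element of $K$. The state $s_J$ is final.
So $u_J$ and $u_J'$ have the same return $00*t_0$ on the level $p$, and Lemma~\ref{lemma_lifting} applies with $l=p$.

Let $j<J$. By Corollary~\ref{cor_step}, the orbits of $u_j$ on $X^L$ have length $d^{L-1}$ and are represented by the
vertices $0^{L-1}x$, $x\in X$. Compare the states of the $d^{L-1}$-th powers of $u_j$ and $u_j'$ at these vertices. For
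$x=0$ they are $u_{j+1}$ and $u_{j+1}'$. For $x\neq0$ they coincide. So Lemma~\ref{lemma_lifting} applies with $l=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dichotomy}]
For $n\leq0$ use (A). For $n\geq1$ we have $G<\pol{n}<\FSG<\Aut(T)$, and a word in the generators of $G$ can be effectively
converted to an automaton. Now apply Theorem~\ref{thm_group}.
\end{proof}

\subsection{Conjugation to the adding machine}

\begin{proof}[Proof of Theorem~\ref{thm_adding}]
Consider the elements $g=g_1(s_0,\bn(m))$. By Corollary~\ref{cor_step} and Lemma~\ref{lemma_return}, the element $g$ is
level-transitive if the run from $(s_0,\bn(m))$ is infinite. If $d\geq3$ and the run reaches the final state, then $g$ is not
level-transitive. Taking $I_0$ non-recursive and $I_1$ empty in Proposition~\ref{prop_machine}, we get the first statement.

For the second statement take $I_0$ empty and $I_1$ non-recursive. Then the run $(s_j,\bn_j)$, $j\geq0$, is always
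infinite. So $g$ is level-transitive, and it is conjugate to $a$ in $\Aut(T)$. Let $\rho_l$ be the return of $g$ on the level
$l$. We have $\rho_{jL}=g_1(s_j,\bn_j)$.

Suppose that $m\notin I_1$. Then some state occurs in the run with infinitely many different vectors. Since $c$ has infinite
order, they give infinitely many different elements $\rho_{jL}\in\OS(g)$. By (B), $g$ is not conjugate to $a$ in $\FSG$.

Suppose that $m\in I_1$. Then the run is eventually periodic. Since $\rho_l$ determines $\rho_{l+1}$, there are only finitely
many different $\rho_l$. Put $\Omega_l=\{g^j|_{0^l}\mid0\leq j<d^l\}$. We have $\Omega_0=\{e\}$ and
\[
g^{j+xd^l}|_{0^{l+1}}=\bigl(\rho_l^{\,x}\cdot g^j|_{0^l}\bigr)|_0\qquad(0\leq j<d^l,\ 0\leq x<d).
\]
The elements $\rho_l^{\,x}$ form a finite subset of the contracting group $G$. So $\cup_l\Omega_l$ is finite by (C). By
Lemma~\ref{lemma_return}, every element of $\OS(g)$ has the form $w^{-1}\rho_lw$ with $w\in\Omega_l$. Hence $\OS(g)$ is
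finite. Both $g$ and $a$ are contracting, so they are conjugate in $\FSG$ by (B).

Thus both properties in the second statement are equivalent to $m\in I_1$.
\end{proof}

Together with (A) and \cite{steinberg}, this determines all cases of the transitivity problem.

\begin{corollary}
Level transitivity of an element of $\pol{n}$ is decidable if and only if $n\leq0$ or $d=2$.
\end{corollary}

\section{Examples}

In the examples we take $d=2$. The first one isolates the test in Step~2 of Proposition~\ref{prop_step}.

\begin{example}
For $b,h\in\Aut(T)$ and $n\in\mathbb{Z}$ consider
\[
g=c^n\,(01*b)\,c^{-n}\,(01*h)\,(11*h^{-1})\,(1*\sigma)\,\sigma .
\]
If $n$ is even, then $g=\bigl(1*bh,\ (1*h^{-1})\sigma\bigr)\sigma$ and $g\ret{2}b$. If $n$ is odd, then
$g=\bigl(1*h,\ (1*bh^{-1})\sigma\bigr)\sigma$ and $g\ret{2}hbh^{-1}$. The parity of $n$ changes only the order of the
factors. The two outcomes are therefore always conjugate, and for this reason we named the states of the machine by conjugate
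elements $\pi_s$.
\end{example}

The second example shows how the table turns conjugate names into different instructions.

\begin{example}
Let $\Theta=(000*\alpha)(100*\beta)(010*(\alpha\beta)^{-1})$ and $h=10*\sigma$. The orbit of $000$ under $\sigma_3$ visits
the vertices $\wrd{j}{3}$ in the order $j=0,1,\ldots,7$. Under $h^{-1}\sigma_3h$ the order is $0,5,2,3,4,1,6,7$. Hence
\[
\Theta\,\sigma_3\ret{3}e,\qquad\qquad\Theta\,h^{-1}\sigma_3h\ret{3}\alpha\beta^{-1}\alpha^{-1}\beta .
\]
Reordering can only change the return by an element of the commutator subgroup. Such an element acts trivially on $X$ when
$d=2$, but can act as a $3$-cycle when $d\geq3$. This explains the exceptional role of the binary tree in
Theorem~\ref{thm_adding}.
\end{example}

The only source of unbounded activity in $G$ is the entry $\theta_0$, which renews the constants $1$ and $-1$ at every step.
Without these constants the sum $|n_1|+\ldots+|n_k|$ could not increase, and every infinite run would be eventually
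periodic. This agrees with the finiteness of orbit-signalizers of bounded automorphisms.

Decidability of the conjugacy problem in $\pol{0}$ does not automatically pass to its subgroups (see
\cite[Section~3.3]{kms}). We do not know whether some group generated by a bounded automaton has undecidable conjugacy
problem.

\end{document}
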